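# A short proof that information is approximately infinitely divisible

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. T. Li proved that every discrete random variable $X$ is a function of $n$ i.i.d. random variables, each of entropy at most $\frac{e}{e-1}H(X)/n+2.43$ bits, with a second additive term that vanishes as $n\to\infty$. We prove the full theorem from three short elementary lemmas, using no majorization and no outside coupling theorem. The constant $2.43$ improves to $1+(\log e)/n$. Separately, we give a short proof of Li's companion theorem for i.i.d. sequences, in the stronger form that he conjectured.

## 1. Results

Logarithms are to base 2. Let $h$ be the binary entropy function, and put $h^*(x)=h(\min\{x,1/2\})$. For a discrete random variable $X$ with pmf $p$, let $\iota(X)=\log(1/p(X))$. Then $H(X)=\mathbb E\,\iota(X)$, and $\iota$ is additive over independent variables.

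We write $V\le_{st}W$ if $\mathbb P(V>t)\le\mathbb P(W>t)$ for all $t$. This order is preserved by independent sums. Given a random variable $T$, we write $T_1,T_2,\dots$ for i.i.d. copies of it.

Call a discrete random variable $Z$ an **$n$-th part** of $X$ if $f(Z_1,\dots,Z_n)$ has the law of $X$ for some function $f$. Necessarily $H(Z)\ge H(X)/n$. Put
$$
c_n=\frac1{1-(1-1/n)^n}\le\frac e{e-1},\qquad
\tau=\frac{c_nH(X)}n,\qquad
\beta_n=h(2^{-1/n})+2(1-2^{-1/n}).
$$

### Previous work

Li's main theorem [1, Theorem 10] says that every discrete $X$ has an $n$-th part with
$$
H(Z)\le\tau+\min\left\{2.43,\ \ h^*\!\left(\sqrt{\frac e{e-1}\cdot\frac{H(X)\ln2}{n}}\right)+\beta_n\right\}.\tag{1}
$$
For fixed $X$ this is $O(n^{-1/2}\log n)$.

His proof is the only one I know of. It first dominates $\iota(X)$ by an i.i.d. sum. To return from that sum to discrete random variables, it uses:

- a new order, informational majorization, and four propositions about it [1, Propositions 4–7];
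- the geometric splitting theorem, which is the main result of a separate paper [2, Theorem 8];
- a numerical check of an entropy bound for all $n\ge2$.

Li's companion theorem [1, Theorem 15] says that a sum of $m\ge2$ i.i.d. nonnegative variables is stochastically dominated by a nonnegative infinitely divisible variable whose mean is larger by a factor of at most $1+4.71\sqrt{(\log m)/m}$. He conjectured that $1+O(1/\sqrt m)$ suffices [1, Conjecture 17].

### What is new

The main contribution is a short, self-contained proof of the following theorem.

**Theorem 1.** *Let $n\ge2$ and $H(X)<\infty$. Then $X$ has an $n$-th part with*
$$
H(Z)\le\tau+\min\left\{1+\frac{\log e}n,\ \ h^*(\varepsilon)+\beta_n\right\},
\qquad
\varepsilon=\min\left\{\sqrt{\tau\ln2},\ \max\{1/n,\ \tau\ln2\}\right\}.
$$

This implies (1) term by term, since $1+(\log e)/2<1.73$ and $c_n\le e/(e-1)$. In the excluded cases, $n=1$ or $H(X)=\infty$, the choice $Z=X$ satisfies (1). For fixed $X$ the bound is $O(n^{-1}\log n)$, which is the optimal order (Remark 7).

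The key observation is that $X$ is an exact function of $Y$ as soon as $\iota(Y)$ dominates $\iota(X)$ plus an independent exponential variable. This criterion respects independent sums, and the exponential can itself be divided into $n$ i.i.d. pieces. Ordinary stochastic domination therefore suffices, and none of the three items above is needed.

The complete proof is in Section 2. Section 3 is independent of it and proves Li's conjecture.

**Theorem 2.** *Let $T\ge0$ have finite mean and let $m\ge1$. There is a nonnegative infinitely divisible $S\ge_{st}T_1+\dots+T_m$ with*
$$
\mathbb ES\le\rho_m\,m\,\mathbb ET,\qquad
\rho_m=\min\left\{4,\ \big(1+\sqrt{3/m}\big)^2\right\}\le1+\sqrt{27/m}.
$$

This implies Li's companion theorem for every $m\ge2$. Indeed, $4<1+4.71/\sqrt2$ covers $m=2$, and $\sqrt{27}<4.71\sqrt{\log3}$ covers $m\ge3$.

### Credit for ideas

The bound $\sum_x\min\{p(x),s\}$ on leftover mass in Lemma 3 was used by Compton, Katz, Qi, Greenewald and Kocaoglu [3, §4.2] to analyse greedy couplings. The greedy construction in Lemma 4 appears, for finite distributions, in [3] and in Shkel and Yadav [4], where it gives lower bounds for couplings. Its entropy estimate adapts the log-sum step of [1, Proposition 7].

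Lemma 5 is a variant of [1, Theorem 9]. Sharing a geometric variable among the pieces is also an idea from [1]. Everything used is proved below.

## 2. Proof of Theorem 1

Let $\eta$ be an exponential variable, independent of everything else, with $\mathbb P(\eta>t)=2^{-t}$ for $t\ge0$. Its mean is $\log e$. Let $U$ be uniform on $(0,1)$.

**Lemma 3 (packing).** *If $X,Y$ are discrete and $\iota(Y)\ge_{st}\iota(X)+\eta$, then some function of $Y$ has the law of $X$.*

*Proof.* Let $p,q$ be the pmfs of $X,Y$. For every $s>0$, the hypothesis gives
$$
\mathbb P(q(Y)<s)\ \ge\ \mathbb P\big(\iota(X)+\eta>\log(1/s)\big)=\sum_x\min\{p(x),s\}.\tag{2}
$$
Give each $x$ a bin of capacity $p(x)$. Take the atoms of $Y$ in nonincreasing order of mass, and put each into any bin that has room for it.

Suppose an atom of mass $s$ is the first that fits nowhere. Then bin $x$ has free space at most $\min\{p(x),s\}$. But the total free space equals the total unplaced mass, which is at least $s+\mathbb P(q(Y)<s)$. This contradicts (2).

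So every atom $y$ gets a bin $f(y)$, and $\mathbb P(f(Y)=x)\le p(x)$ for all $x$. Both sides sum to 1, so equality holds. ∎

**Lemma 4 (rounding).** *Let $T\ge0$ have finite mean, and let $\varepsilon\ge0$ satisfy*
$$
\mathbb P(T>\varepsilon\log e)\le\varepsilon.\tag{3}
$$
*Then there is a discrete $Y$ with $\iota(Y)\ge_{st}T$ and $H(Y)\le\mathbb ET+h^*(\varepsilon)$. In particular, the choice $\varepsilon=1$ always gives $H(Y)\le\mathbb ET+1$.*

*Proof.* Using the quantile function, write $2^{-T}=\varphi(U)$ with $\varphi:(0,1)\to(0,1]$ nonincreasing. Place squares side by side under the graph of $\varphi$, each as large as possible. Formally, set $u_0=0$ and $q_0=1$, and as long as $u_{k-1}<1$ put
$$
u_k=\sup\{u\in(u_{k-1},1):\ u-u_{k-1}\le\varphi(u)\},\qquad q_k=u_k-u_{k-1}>0.
$$
Since $\varphi$ is nonincreasing,
$$
\varphi(u)\ge q_k\ \text{ for }u<u_k,\qquad \varphi(u)\le q_k\ \text{ for }u>u_k.\tag{4}
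$$
For any $u<1$, every square ending before $u$ has side at least $\varphi(u)>0$. Hence the $u_k$ reach 1 or tend to 1.

Let $Y=k$ when $u_{k-1}<U\le u_k$. By (4), almost surely
$$
\log(1/q_{Y-1})\le T\le\log(1/q_Y)=\iota(Y).
$$
The right inequality is the required domination. The left inequality, the log-sum inequality and $\sum_{k\ge2}q_{k-1}\le1$ give
$$
H(Y)-\mathbb ET\le q_1\log\frac1{q_1}+\sum_{k\ge2}q_k\log\frac{q_{k-1}}{q_k}
\le q_1\log\frac1{q_1}+(1-q_1)\log\frac1{1-q_1}=h(q_1).
$$
Finally, for $u<1-\varepsilon$, condition (3) gives $\varphi(u)\ge e^{-\varepsilon}\ge1-\varepsilon>u$. Thus $q_1\ge1-\varepsilon$, and $h(q_1)\le h^*(\varepsilon)$. ∎

**Lemma 5 (dividing).** *Let $V\ge0$ have finite mean and let $n\ge2$. There is $T\ge0$ with*
$$
T_1+\dots+T_n\ge_{st}V,\qquad \mathbb ET\le c_n\,\mathbb EV/n,\qquad \mathbb P(T>\mathbb ET)\le1/n.
$$

*Proof.* Let $Q$ be the quantile function of $V$. Put $b=1-1/n$, $a=Q(b^n)$, and
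$$
T=a/n+\big(Q(U^n)-a\big)_+.
$$
Then
$$
\sum_iT_i\ \ge\ a+\big(Q(\max_iU_i^n)-a\big)_+\ \ge\ Q(\max_iU_i^n).
$$
The last variable has the law of $V$, because $\max_iU_i^n$ is uniform.

On $[b,1]$ the convex function $u^n$ lies below its chord $\ell(u)$. Since $a/n=(1-b)a$,
$$
\mathbb ET=\int_b^1Q(u^n)\,du\le\int_b^1Q(\ell(u))\,du
=\frac{1-b}{1-b^n}\int_{b^n}^1Q(v)\,dv\le\frac{c_n}n\,\mathbb EV.
$$
Finally, $T=a/n\le\mathbb ET$ whenever $U\le b$. ∎

**Proof of Theorem 1.** Apply Lemma 5 to $V=\iota(X)$. This gives $T\ge0$ with
$$
T_1+\dots+T_n\ge_{st}\iota(X),\qquad \mathbb ET\le\tau.\tag{5}
$$
By Lemma 3, a discrete $Z$ is an $n$-th part of $X$ provided that
$$
\iota(Z_1)+\dots+\iota(Z_n)\ge_{st}\iota(X)+\eta.\tag{6}
$$
The two bounds come from supplying $\eta$ before or after rounding.

*First bound.* The exponential $\eta$ is distributed as a sum of $n$ i.i.d. copies of a gamma variable $\gamma$ with mean $(\log e)/n$. Apply Lemma 4 to the independent sum $T+\gamma$ and call the result $Z$. Then (6) holds, and
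$$
H(Z)\le\tau+(\log e)/n+1.
$$

*Second bound.* Condition (3) holds for $\varepsilon=\sqrt{\tau\ln2}$ by Markov's inequality. It holds for $\varepsilon=\max\{1/n,\tau\ln2\}$ by the last claim of Lemma 5. Apply Lemma 4 to $T$ with the smaller of these values, obtaining $Y$.

Let $R$ be independent of $Y$, with
$$
\mathbb P(R=0)=2^{-1/n},\qquad \mathbb P(R=k)=(1-2^{-1/n})\,2^{-k}\quad(k\ge1).
$$
Then $H(R)=\beta_n$. Let $G$ be the first nonzero value among $R_1,\dots,R_n$, or 0 if there is none. We have $\mathbb P(G=k)=2^{-k-1}$ for $k\ge0$, so $\iota(G)=G+1$ has the law of $\lceil\eta\rceil$. Since $G$ is a function of $(R_1,\dots,R_n)$,
$$
\iota(R_1)+\dots+\iota(R_n)\ge\iota(G)\ge_{st}\eta.
$$
Thus $Z=(Y,R)$ satisfies (6), and $H(Z)\le\tau+h^*(\varepsilon)+\beta_n$. ∎

This completes the proof of Li's main theorem. The same argument gives his refinement [1, Proposition 14].

**Corollary 6.** *Suppose $\iota(X)\le_{st}S$, where $S\ge0$ is infinitely divisible with finite mean. For $n\ge2$ put $\sigma=\min\{\tau,\mathbb ES/n\}$. Then $X$ has an $n$-th part with*
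$$
H(Z)\le\sigma+\min\left\{1+\frac{\log e}n,\ \ h^*\big(\sqrt{\sigma\ln2}\big)+\beta_n\right\}.
$$

*Proof.* If $\sigma=\tau$, use Theorem 1. Otherwise let $T$ be an $n$-th convolution root of $S$, so that (5) holds with $\sigma$ in place of $\tau$. The first bound, and the second with Markov's choice of $\varepsilon$, used only (5). ∎

So the multiplicative factor is 1 when $\iota(X)$ is infinitely divisible. By Theorem 2, it is at most $\rho_m$ when $X$ is a sequence of $m$ i.i.d. variables.

**Remark 7.** Let $X$ be nonconstant, with largest atom $p_*<1$. The largest atom $q_*$ of any $n$-th part satisfies $q_*^n\le p_*$. Hence
$$
H(Z)\ge h^*(1-q_*)\ge h^*(1-p_*^{1/n})=\Omega(n^{-1}\log n),
$$
which matches the order in Theorem 1.

## 3. Proof of Theorem 2

Li's proof of the companion theorem uses a recursion, sharp binomial and Poisson tail inequalities from the literature, and an induction with tuned parameters. Instead we truncate once, in the spirit of Kolmogorov [5].

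The bounded part is handled by the following one-sided form of translated Poisson approximation. Its proof uses the Stein–Chen operator [6]. See [7] for related uses of Stein's method with stochastic orders.

**Lemma 8.** *Let $W$ be a finite sum of independent $[0,1]$-valued variables. Let $\lambda=\operatorname{Var}W$, and let $N$ be Poisson with mean $\lambda$. Then*
$$
W\le_{st}\mathbb EW-\lambda+3+N.
$$

*Proof.* Assume $\lambda>0$ and put $Y=W-\mathbb EW+\lambda$. It suffices to show that
$$
\mathbb P(Y\ge k+2)\le\mathbb P(N\ge k)\qquad\text{for all integers }k\ge1,\tag{7}
$$
for then $Y<\lfloor Y\rfloor+1\le_{st}N+3$.

*Step 1: a covariance inequality.* Let $f:\mathbb R\to\mathbb R$ be Lipschitz. Call $(f(a+d)-f(a))/d$, for $0<d\le1$, a *slope starting at $a$*. Let $D(y)$ be the supremum of all slopes starting in $[y-1,y]$. If $f$ is convex on $[y-1,y+1]$, then $D(y)=\Delta f(y):=f(y+1)-f(y)$. We claim that
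$$
\mathbb E\,\Psi(Y)\ge0,\qquad\text{where }\ \Psi(y)=\lambda D(y)-(y-\lambda)f(y).\tag{8}
$$

Fix one summand $\xi$ and condition on the others, so that $Y=c+\xi$ for a constant $c$. Let $\xi'$ be an independent copy of $\xi$. For $x\in[0,1]$, let $g(x)$ be the supremum of all slopes starting in $[c,c+x]$. Then $g$ is nondecreasing and $g(x)\le D(c+x)$. Therefore
$$
\begin{aligned}
\mathbb E\big[(\xi-\mathbb E\xi)f(c+\xi)\big]
&=\mathbb E\big[(\xi'-\xi)_+\big(f(c+\xi')-f(c+\xi)\big)\big]\\
&\le\mathbb E\big[(\xi'-\xi)_+^2\,g(\xi)\big]\\
&\le\mathbb E\big[(\xi'-\xi)_+^2\big]\,\mathbb Eg(\xi)
\ \le\ \operatorname{Var}(\xi)\,\mathbb ED(c+\xi).
\end{aligned}
$$
The second inequality holds because, given $\xi'$, one factor is nonincreasing in $\xi$ and the other is nondecreasing. Removing the conditioning and summing over the summands gives (8).

*Step 2: a test function.* Define
$$
A(y)=\int_1^\infty s^{y-1}e^{\lambda(1-s)}\,ds\quad(y\in\mathbb R),\qquad
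B(y)=\int_0^1s^{y-1}e^{\lambda(1-s)}\,ds\quad(y>0).
$$
Both are positive and convex, $A$ is increasing, and $B$ is decreasing. Integrating the derivative of $s^ye^{\lambda(1-s)}$ gives
$$
\lambda\Delta A(y)-(y-\lambda)A(y)=1,\qquad
\lambda\Delta B(y)-(y-\lambda)B(y)=-1.\tag{9}
$$
Take the Lipschitz function
$$
f(y)=\begin{cases}
A(y)/A(k),&y\le k,\\
1,&k\le y\le k+1,\\
B(y)/B(k+1),&y\ge k+1.
\end{cases}
$$
We bound $\Psi$ using (9).

- **$y\le k$.** The function $f-A/A(k)$ is nonincreasing, so $D(y)\le\Delta A(y)/A(k)$. Hence $\Psi(y)\le1/A(k)$.
- **$k<y\le k+1$.** Every slope of $f$ is at most $A'(k)/A(k)\le\Delta A(k)/A(k)$. Hence $\Psi(y)\le\lambda\Delta A(k)/A(k)-(k-\lambda)=1/A(k)$.
- **$k+1<y<k+2$.** Here $D(y)\le0$ and $0<f(y)\le1$, so $\Psi(y)\le(\lambda-k)_+$. This is at most $1/A(k)$, because $(\lambda-k)A(k)=1-\lambda\Delta A(k)\le1$.
- **$y\ge k+2$.** Here $D(y)=\Delta B(y)/B(k+1)$, so $\Psi(y)=-1/B(k+1)\le-1/B(k)$.

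With $\alpha=\mathbb P(Y\ge k+2)$, inequality (8) now gives $0\le(1-\alpha)/A(k)-\alpha/B(k)$. Thus
$$
\alpha\le\frac{B(k)}{A(k)+B(k)}
=\frac{\int_0^1s^{k-1}e^{-\lambda s}\,ds}{\int_0^\infty s^{k-1}e^{-\lambda s}\,ds}.
$$
This ratio is the probability that a Poisson process of rate $\lambda$ has its $k$-th arrival by time 1, which is $\mathbb P(N\ge k)$. This proves (7). ∎

**Proof of Theorem 2.** The case $\mathbb ET=0$ is trivial, so scale to $\mathbb ET=1$. Fix $M>1$ and let $p=\mathbb P(T>M)\le1/M$. Take the following variables to be independent:

- $L$, with the law of $T$ given $T\le M$;
- $J_1,J_2,\dots$, with the law of $T$ given $T>M$ (or equal to 0 if $p=0$);
- $K$, Poisson with mean $-\ln(1-p)\le p/(1-p)$.

Put $C=J_1+\dots+J_K$. Since $\mathbb P(K\ge1)=p$, the variable $L\mathbf 1_{K=0}+J_1\mathbf 1_{K\ge1}$ has the law of $T$. It is at most $L+C$, so $T\le_{st}L+C$. Moreover,
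$$
\mathbb EL+\mathbb EC\le\frac{(1-p)\,\mathbb EL+p\,\mathbb EJ_1}{1-p}=\frac1{1-p}\le\frac M{M-1}.\tag{10}
$$

Apply Lemma 8 to $W=(L_1+\dots+L_m)/M$. With $N$ independent of the $C_i$, we obtain
$$
T_1+\dots+T_m\le_{st}S:=M(\mathbb EW-\lambda+3+N)+C_1+\dots+C_m.
$$
The summands of $W$ lie in $[0,1]$, so $\lambda\le\mathbb EW$. Thus $S$ is a positive constant plus independent nonnegative compound Poisson variables, and is therefore nonnegative and infinitely divisible. Choosing $M=1+\sqrt{m/3}$ and using (10),
$$
\mathbb ES\le\frac{mM}{M-1}+3M=\big(\sqrt m+\sqrt3\big)^2.
$$

For the factor 4, take $M=2$ and use $S=2m+C_1+\dots+C_m$ instead. This dominates the sum because $L\le2$, and $\mathbb ES\le4m$ by (10). ∎

## References

Theorem numbers refer to the arXiv versions.

1. C. T. Li, *Infinite divisibility of information*, arXiv:2008.06092 (2020).
2. C. T. Li, *Efficient approximate minimum entropy coupling of multiple probability distributions*, IEEE Trans. Inf. Theory 67 (2021); arXiv:2006.07955.
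3. S. Compton, D. Katz, B. Qi, K. Greenewald and M. Kocaoglu, *Minimum-entropy coupling approximation guarantees beyond the majorization barrier*, AISTATS 2023; arXiv:2302.11838.
4. Y. Y. Shkel and A. K. Yadav, *Information spectrum converse for minimum entropy couplings and functional representations*, ISIT 2023; arXiv:2305.05745.
5. A. N. Kolmogorov, *Two uniform limit theorems for sums of independent random variables*, Theory Probab. Appl. 1 (1956).
6. L. H. Y. Chen, *Poisson approximation for dependent trials*, Ann. Probab. 3 (1975).
7. F. Daly, C. Lefèvre and S. Utev, *Stein's method and stochastic orderings*, arXiv:0912.1448 (2009).
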